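\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\depth}{\operatorname{Depth_{RF}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

\title{Elementary constructions for residual finiteness depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Bridson's theorems that $\omega\cdot n$ and $\omega\cdot n+1$ are residual finiteness depths of finitely presented groups, and that every countable limit ordinal and its successor are depths of finitely generated groups. The finitely presented examples come from one amalgam with $\SL_4(\Z)$, and Deligne's theorem is not needed. The finitely generated examples are two-generator central extensions of $\Z\wr\Z$.
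\end{abstract}

\maketitle

The \emph{residual core} $R(G)$ of a group $G$ is the intersection of its subgroups of finite index. Iterating, and intersecting at limit ordinals, gives a descending series $R^\beta(G)$ with $R^0(G)=G$. Brody and Jankiewicz \cite{BJ} introduced an ordinal that measures the length of this series, the \emph{residual finiteness depth}. For countable $G$, if $R^\delta(G)$ is the first finite term, then $\depth(G)$ is $\omega\cdot\delta$ when this term is trivial and $\omega\cdot\delta+1$ otherwise. They realised each $\omega\cdot n$ by an iterated wreath product, and asked about finite presentability and about other ordinals. Bridson \cite{Br} responded with the following two theorems.

\begin{thmA}\label{tA}
For each integer $n\ge1$, both $\omega\cdot n$ and $\omega\cdot n+1$ are residual finiteness depths of finitely presented groups.
\end{thmA}

\begin{thmA}\label{tB}
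The following conditions on an ordinal $\alpha$ are equivalent:
\begin{enumerate}
\item $\alpha$ is the depth of a countable group;
\item $\alpha$ is the depth of a finitely generated group;
\item $\alpha\in\{0,1\}$, or $\alpha\in\{\lambda,\lambda+1\}$ for a countable limit ordinal $\lambda$.
\end{enumerate}
\end{thmA}

The proofs in \cite{Br} start from Deligne's theorem \cite{De} on central extensions of $\mathrm{Sp}(2g,\Z)$. They follow the cores through trees of groups, wreath products and a controlled embedding into finitely generated groups, first for limit ordinals and then for their successors.

The purpose of this note is to prove both theorems more simply. If $R^\gamma(G)$ has order $3$, then $G$ has depth $\omega\cdot\gamma+1$ and $G/R^\gamma(G)$ has depth $\omega\cdot\gamma$, so one group for each $\gamma$ is enough. For Theorem \ref{tA}, a single amalgam provides both the first group and the inductive step, and a computation with matrices replaces Deligne's theorem. For Theorem \ref{tB}, the transfinite induction takes place among abelian groups and needs no division into cases. One application of a construction of P.~Hall then gives finite generation. This proof is independent of Theorem \ref{tA}, and it shows in addition that the groups in (2) can be taken to be two-generator and centre-by-metabelian.

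Several ingredients are borrowed. The facts in Section \ref{s:1} are essentially those of \cite[Section 1]{Br}, and are proved again here. Identifying the centres of several copies of a group is a device from \cite{Br}. Killing a commutator subgroup of finite index by identifying commuting copies of a group is the idea behind \cite[Section 5]{BJ}. The remaining sources are credited where they are used.

Section \ref{s:1} relates depth to cores, and Section \ref{s:2} proves Theorem \ref{tA}. Section \ref{s:3} constructs the abelian groups, and Section \ref{s:4} deduces Theorem \ref{tB}.

\section{Depth and iterated cores}\label{s:1}

\begin{definition}[\cite{BJ}]
A group $G$ is \emph{$\alpha$-residually finite} if it has a descending chain of subgroups $(G_\beta)_{\beta\le\alpha}$ from $G_0=G$ to $G_\alpha=1$ in which each $G_{\beta+1}$ has finite index in $G_\beta$ and $G_\lambda=\bigcap_{\beta<\lambda}G_\beta$ at limit ordinals $\lambda$. The least such $\alpha$, if there is one, is $\depth(G)$.
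\end{definition}

\begin{lemma}\label{l:basic}
Let $G$ be a group.
\begin{enumerate}
\item Every homomorphism $G\to H$ maps $R^\beta(G)$ into $R^\beta(H)$. In particular $R^\beta(G)$ is normal, and $R^\beta$ vanishes on a direct sum if it vanishes on each summand.
\item If $N\unlhd G$ and $N\le R^\gamma(G)$, then $R^\beta(G/N)=R^\beta(G)/N$ for all $\beta\le\gamma$.
\item If $H$ has finite index in $G$, then $R^\beta(H)=R^\beta(G)$ for all $\beta\ge1$.
\item $R^{1+\beta}(G)=R^\beta(R(G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each item follows by induction on $\beta$. For (1), preimages of finite-index subgroups have finite index. For (2), when $\beta<\gamma$ every finite-index subgroup of $R^\beta(G)$ contains $N$. For (3), a subgroup of $H$ has finite index in $H$ exactly when it has finite index in $G$, so $R(H)=R(G)$. Item (4) is immediate from the definition.
\end{proof}

\begin{lemma}\label{l:depth}
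A countable group $G$ has a depth if and only if some $R^\delta(G)$ is finite. The least such $\delta$ is countable, and $\depth(G)$ is $\omega\cdot\delta$ if $R^\delta(G)=1$ and $\omega\cdot\delta+1$ otherwise.
\end{lemma}

\begin{proof}
Suppose that a chain $(G_\beta)$ shows $G$ to be $(\omega\cdot\gamma+k)$-residually finite, with $k$ finite. If $\beta<\gamma$ and $R^\beta(G)\le G_{\omega\cdot\beta}$, then for each finite $i$ the subgroup $G_{\omega\cdot\beta+i}$ meets $R^\beta(G)$ in a subgroup of finite index, so it contains $R^{\beta+1}(G)$. By induction, $R^\gamma(G)\le G_{\omega\cdot\gamma}$. Thus $R^\gamma(G)$ is finite, and it is trivial if $k=0$.

Conversely, the core of a countable group is the intersection of a descending sequence of finite-index subgroups: exclude the elements outside the core one at a time. Concatenating such sequences for the groups $R^\beta(G)$, $\beta<\delta$, gives a chain with $G_{\omega\cdot\delta}=R^\delta(G)$. If this term is finite and non-trivial, one more step reaches $1$. This proves the formula for the depth.

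Finally, the series descends strictly until its first finite term, because it is constant once two consecutive terms agree. As $G$ is countable, so is $\delta$.
\end{proof}

\begin{corollary}\label{c:both}
If $G$ is countable and $Z=R^\gamma(G)$ is finite and non-trivial, then $\depth(G)=\omega\cdot\gamma+1$ and $\depth(G/Z)=\omega\cdot\gamma$.
\end{corollary}

\begin{proof}
Finite groups have trivial core, so $R^\beta(G)$ is infinite for $\beta<\gamma$. Apply Lemmas \ref{l:basic}(2) and \ref{l:depth}.
\end{proof}

We use two standard theorems about a free product $P$ of groups $P_i$. By Kurosh's theorem \cite[I.5.5]{Se}, a normal subgroup $S\unlhd P$ is a free product of a free group and conjugates of the groups $S\cap P_i$. By Gruenberg's theorem \cite{Gr}, $P$ is residually finite if every $P_i$ is.

\begin{lemma}\label{l:free}
Let $n\ge1$ be an integer. If $R^n(P_i)=1$ for all $i$, then $R^n(P)=1$.
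\end{lemma}

\begin{proof}
Let $S=R^{n-1}(P)$. The retraction $P\to P_i$ shows that $S\cap P_i$ lies in $R^{n-1}(P_i)$, which is residually finite. By the two theorems above, $S$ is residually finite.
\end{proof}

\section{Finitely presented groups of depth $\omega\cdot n$ and $\omega\cdot n+1$}\label{s:2}

\subsection{A character that finite quotients do not detect}

The group $Q=\SL_4(\Z)$ is finitely presented, perfect and residually finite (for a presentation see \cite[\S10]{Mi}). The kernel $\Gamma(2)$ of $\SL_2(\Z)\to\SL_2(\Z/2)$ is the direct product of $\{\pm I\}$ and the free group with basis
\[
a=\mat1201,\qquad b=\mat10{-2}1
\]
(see \cite[Chapter VIII]{New}). Consider the finitely presented subgroup
\[
C=\{\diag(g,h)\mid g,h\in\Gamma(2)\}<Q,
\]
and define a homomorphism $\chi:C\to\Z/3$ by sending $\diag(g,h)$ to the exponent sum of $a$ in $g$. Write $Q_m$ and $C_m$ for the images of $Q$ and $C$ in $\SL_4(\Z/m)$.

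\begin{lemma}\label{l:C}
\leavevmode
\begin{enumerate}
\item If $q\in Q\smallsetminus C$, then the image of $q$ lies outside $C_m$ for all sufficiently large even $m$.
\item Every normal subgroup $N$ of finite index in $Q$ contains some $c\in C$ with $\chi(c)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $Q$ lies in $C$ exactly when it is congruent to $I$ modulo $2$, its off-diagonal blocks vanish, and its diagonal blocks have determinant $1$. If one of these conditions fails, then it fails modulo every large even $m$.

(2) Put $\ell=6[Q:N]=2^jr$ with $r$ odd. Choose $k$ with $k\equiv0\pmod{2^j}$ and $2k\equiv1\pmod r$. Then $a^kb^ka^k$ is congruent to $I$ modulo $2^j$ and to $\mat01{-1}0$ modulo $r$. Hence
\[
g=(a^kb^ka^k)^4\equiv I\pmod\ell .
\]
Let $c=\diag(g,g^{-1})$. Since $3$ divides $r$, we have $\chi(c)=8k=1$ in $\Z/3$.

For a $2\times2$ integer matrix $X$, let $U(X)=\mat IX0I$ and $L(X)=\mat I0XI$. As $U(\ell X)=U(X)^\ell$ and $L(\ell X)=L(X)^\ell$ lie in $N$, the images of $U(X)$ and $L(X)$ in $Q/N$ depend only on $X$ modulo $\ell$. So in the identity
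\[
\diag(g,g^{-1})=U(g)\,L(-g^{-1})\,U(g)\,U(-I)\,L(I)\,U(-I)
\]
we may replace $g$ by $I$ without changing the image in $Q/N$. Thus $c\in N$.
\end{proof}

The two halves of the proof of (2) are classical. The first is the existence of non-congruence subgroups in $\Gamma(2)$, which goes back to Fricke and Pick. The second is Whitehead's identity \cite[\S2]{Mi}.

\subsection{The amalgam}

Let $B$ be a finitely presented group with finite abelianisation and a central subgroup $Z$ of order $3$. Let $\sigma$ be an automorphism of $B$ that fixes $Z$ pointwise and satisfies $\sigma^3=1$. Make $c\in C$ act on $B$ as $\sigma^{\chi(c)}$, and define
\[
T=T(B,\sigma)=(B\rtimes C)\ast_{Z\times C}(Z\times Q).
\]

\begin{lemma}\label{l:T}
\leavevmode
\begin{enumerate}
\item $T$ is finitely presented and has finite abelianisation. It contains $B$, and $Z$ is central in $T$.
\item For each $x\in B$, the elements $x$ and $\sigma(x)$ have the same image in every finite quotient of $T$.
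\item $T/Z=K\rtimes Q$, where $K$ is the free product of the conjugates $q(B/Z)q^{-1}$, one for each coset $qC\in Q/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both factors are finitely presented, the amalgamated subgroup is finitely generated, and $Z$ is central in both factors. The abelianisation is finite because $T$ is generated by $B$ and the perfect group $Q$.

(2) By Lemma \ref{l:C}(2), each finite quotient of $T$ kills some $c\in C$ with $\chi(c)=1$, and $cxc^{-1}=\sigma(x)$.

(3) Killing $B/Z$ retracts $T/Z=((B/Z)\rtimes C)\ast_CQ$ onto $Q$. The kernel $K$ acts on the Bass--Serre tree \cite{Se} with trivial edge stabilisers. The quotient graph is a star, with the trivial group at its centre and one leaf for each coset $qC$, carrying the group $q(B/Z)q^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}

By Corollary \ref{c:both}, it is enough to prove the following statement, since $M_n/Z$ is finitely presented when $M_n$ is.

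\begin{theorem}\label{t:fp}
For each integer $n\ge1$ there is a finitely presented group $M_n$ with finite abelianisation such that $Z=R^n(M_n)$ is central of order $3$.
\end{theorem}

\begin{proof}
For $n=1$, take $B=\langle x\rangle\times\langle z\rangle\cong(\Z/3)^2$ and $Z=\langle z\rangle$, with $\sigma(x)=xz$ and $\sigma(z)=z$. Let $M_1=T(B,\sigma)$. Lemma \ref{l:T}(2) gives $Z\le R(M_1)$, so we need only show that $M_1/Z$ is residually finite.

Since $\sigma$ acts trivially on $B/Z$, the group $K$ of Lemma \ref{l:T}(3) is a free product of copies of $\Z/3$ indexed by $Q/C$, and $Q$ acts by permuting the indices. Reduction modulo $m$ therefore defines a homomorphism
\[
M_1/Z=\Big(\mathop{\ast}_{Q/C}\Z/3\Big)\rtimes Q\longrightarrow\Big(\mathop{\ast}_{Q_m/C_m}\Z/3\Big)\rtimes Q_m .
\]
The target is residually finite, as it has a residually finite subgroup of finite index. An element outside $K$ survives for all large $m$. A non-trivial element of $K$ involves only finitely many cosets of $C$. By Lemma \ref{l:C}(1) these remain distinct for some $m$, and then the element survives. Hence $R(M_1)=Z$.

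For the inductive step, write $G=M_n$ and form the central product
\[
B=(G\times G\times G)\big/\{(z_1,z_2,z_3)\in Z^3\mid z_1z_2z_3=1\}.
\]
This group is finitely presented and has finite abelianisation. It is generated by three commuting copies of $G$ that share the subgroup $Z$, and $B/Z=(G/Z)^3$. Identify $G$ with the first copy, let $\sigma$ permute the copies cyclically, and put $M_{n+1}=T=T(B,\sigma)$. By Lemma \ref{l:T}(1), it remains to show that $R^{n+1}(T)=Z$.

If $g,h\in G$, then in every finite quotient of $T$ the commutator $[g,h]$ has the same image as $[g,\sigma(h)]=1$, by Lemma \ref{l:T}(2). Thus $[G,G]\le R(T)$. As $[G,G]$ has finite index in $G$, Lemma \ref{l:basic} gives
\[
Z=R^n(G)=R^n([G,G])\le R^n(R(T))=R^{n+1}(T).
\]
In the other direction, $R^n(G/Z)=1$ by Lemma \ref{l:basic}(2), so $R^n(B/Z)=1$, and $R^n(K)=1$ by Lemma \ref{l:free}. Since $Q$ is residually finite, $R(T/Z)\le K$. Therefore $R^{n+1}(T/Z)=1$, and so $R^{n+1}(T)\le Z$.
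\end{proof}

\begin{remark}
The residual finiteness of $M_1/Z$ is an instance of a general principle for graph wreath products; see \cite{Nee}. Non-residually finite extensions of arithmetic groups by finite groups, beyond those of Deligne, are constructed in \cite{Hi}.
\end{remark}

\section{Depth for countable abelian groups}\label{s:3}

For an abelian $p$-group $A$, the subgroups $R^\beta(A)$ are the Ulm subgroups. The groups below are variants of the generalised Pr\"ufer groups from that theory (see \cite{Fu}), but none of the theory is needed. We write them additively.

\begin{proposition}\label{p:ab}
For every countable ordinal $\delta$ there is a countable abelian group $A_\delta$ with an element $z_\delta$ of infinite order such that $R^\delta(A_\delta)=\langle z_\delta\rangle$.
\end{proposition}

\begin{proof}
Let $A_0=\Z$ and $z_0=1$. Given $\delta>0$, take a copy $(A_{\beta,n},z_{\beta,n})$ of $(A_\beta,z_\beta)$ for every $\beta<\delta$ and every integer $n\ge1$, and define
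\[
A_\delta=\Big(\Z z_\delta\oplus\bigoplus_{\beta,n}A_{\beta,n}\Big)\Big/\big\langle\, nz_{\beta,n}-z_\delta\mid\beta<\delta,\ n\ge1\,\big\rangle .
\]
The $z_{\beta,n}$ have infinite order and lie in distinct summands, so no non-zero combination of the relators lies in $\Z z_\delta$. Hence $z_\delta$ has infinite order in $A_\delta$.

The quotient $A_\delta/\langle z_\delta\rangle$ is the direct sum of the groups $A_\beta/\langle nz_\beta\rangle$. By Lemma \ref{l:basic}(2), $R^\beta$ of such a summand is finite, so $R^{\beta+1}$ and $R^\delta$ vanish on it. Lemma \ref{l:basic}(1) now gives $R^\delta(A_\delta)\le\langle z_\delta\rangle$.

Conversely, fix $\beta<\delta$. By Lemma \ref{l:basic}(1), the image of each $z_{\beta,n}$ lies in $R^\beta(A_\delta)$. So $z_\delta=nz_{\beta,n}$ lies in every subgroup of index $n$ in $R^\beta(A_\delta)$, for every $n$. Thus $z_\delta\in\bigcap_{\beta<\delta}R^{\beta+1}(A_\delta)=R^\delta(A_\delta)$.
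\end{proof}

\section{Depth for finitely generated groups}\label{s:4}

The next construction is P.~Hall's \cite[Theorem 7]{H1}. We choose its parameters so that the whole of the central kernel dies in every finite quotient. The mechanism, that commutators become periodic in finite quotients, is well known; see \cite{Va} for a recent account.

\begin{proposition}\label{p:hall}
For every countable abelian group $A$ there is a central extension $1\to A\to H\to\Z\wr\Z\to1$ such that $H$ is generated by two elements and $R(H)=A$.
\end{proposition}

\begin{proof}
Let $a_1,a_2,\dots$ be a sequence in which each element of $A$ occurs infinitely often. Define $f:\Z\to A$ by $f(n!)=a_n$ for $n\ge1$, and $f=0$ elsewhere. Let $V$ be the free abelian group with basis $(e_i)_{i\in\Z}$, and let $\varphi:V\times V\to A$ be the bilinear map with $\varphi(e_i,e_j)=f(j-i)$. The rule
\[
(a,u)(a',v)=(a+a'+\varphi(u,v),\ u+v)
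\]
makes $A\times V$ a group $E$ in which $A$ is central and the commutator of $(0,u)$ and $(0,v)$ is $\varphi(u,v)-\varphi(v,u)\in A$. The shift $e_i\mapsto e_{i+1}$ preserves $\varphi$, so it defines an automorphism $t$ of $E$ that fixes $A$ pointwise. Let $H=E\rtimes\langle t\rangle$. Then $A$ is central in $H$ and $H/A=\Z\wr\Z$.

For $x=(0,e_0)$ we have $t^ixt^{-i}=(0,e_i)$, so
\[
[x,\ t^{n!}xt^{-n!}]=f(n!)-f(-n!)=a_n .
\]
It follows that $x$ and $t$ generate $H$. In any finite quotient of $H$, the element $t^{n!}$ dies for all large $n$, and hence so does $a_n$. Thus $A\le R(H)$. Equality holds because $\Z\wr\Z$ is residually finite: each non-trivial element survives in $(\Z/m)\wr(\Z/m)$ for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{tB}}

Clearly (2) implies (1). The countable limit ordinals are the ordinals $\omega\cdot\gamma$ with $\gamma\ge1$ countable, so (1) implies (3) by Lemma \ref{l:depth}.

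To see that (3) implies (2), note first that the trivial group has depth $0$ and $\Z/3$ has depth $1$. Given a countable $\gamma\ge1$, write $\gamma=1+\delta$ and apply Proposition \ref{p:hall} to $A=A_\delta/\langle3z_\delta\rangle$. By Lemma \ref{l:basic} and Proposition \ref{p:ab},
\[
R^\gamma(H)=R^\delta(A)=\langle z_\delta\rangle/\langle3z_\delta\rangle\cong\Z/3 .
\]
By Corollary \ref{c:both}, the two-generator groups $H$ and $H/R^\gamma(H)$ have depths $\omega\cdot\gamma+1$ and $\omega\cdot\gamma$ respectively. \qed

\begin{remark}
These groups are central extensions of $\Z\wr\Z$, so they are soluble of derived length at most $3$. For depths greater than $\omega$ this length cannot be reduced, because finitely generated metabelian groups are residually finite \cite{H2}. The constructions here do not address Bridson's question of which ordinals $\alpha\ge\omega^2$ are depths of finitely presented groups.
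\end{remark}

\end{document}
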